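\documentclass[a4paper]{amsart}

\title[The Segal conjecture for THH via Hochschild cohomology]
{A short proof of the Segal conjecture for topological \\
	Hochschild homology of complex cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\THC}{THC}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Tor}{Tor}

\newcommand{\A}{\mathscr{A}}
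\newcommand{\F}{\mathbb{F}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{abstract}
Lun{\o}e-Nielsen and Rognes showed that the $C_p$-fixed points of
$\THH(B)$ agree $p$-adically with the homotopy fixed points when $B$ is
$MU$ or~$BP$.  We give a short proof.  For $H = H\F_p$, with coefficients
in a bimodule~$M$ of finite type, we show that the failure of the
corresponding statement is the double desuspension of the topological
Hochschild cohomology of~$M$.  A change of rings then reduces the theorem
to the vanishing of one $\Ext$ group, which follows from the K{\"u}nneth
formula.  The argument uses neither the Singer construction nor the
classical Segal conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime~$p$, and write $C_p$ for the group of $p$-th roots of unity.
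By a ring spectrum we mean an associative ($E_1$) one.  The topological
Hochschild homology of a ring spectrum~$B$ is a genuine $C_p$-spectrum
\cite{HM97}, so there is a natural map
$$
\Gamma \colon \THH(B)^{C_p} \longto \THH(B)^{hC_p}
$$
from its fixed points to its homotopy fixed points.

For the sphere spectrum, $\Gamma$ is a $p$-adic equivalence by the theorems
of Lin and Gunawardena \cite{LDMA80}, \cite{AGM85}, which settled Segal's
conjecture for the group~$C_p$.  Our purpose is to give a short proof of
the analogous result for the complex cobordism spectrum~$MU$ and the
Brown--Peterson spectrum~$BP$.

\begin{thm}[Lun{\o}e-Nielsen--Rognes \cite{LNR11}] \label{thm:main}
For every prime~$p$, and for $B = MU$ or $B = BP$, the map
$$
\Gamma \colon \THH(B)^{C_p} \longto \THH(B)^{hC_p}
$$
becomes an equivalence after $p$-completion.
\end{thm}

Here $BP$ may carry any $E_1$ ring structure, such as the one underlying
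the $E_4$ structure of \cite{BM13}.

For the Eilenberg--Mac\,Lane spectrum $H = H\F_p$ the statement is false.
By work of B{\"o}kstedt and Hesselholt--Madsen, the cofiber of $\Gamma$
then has one copy of $\F_p$ in each negative even degree.  We begin from
this failure, and show that the cofiber is free of rank one over the
topological Hochschild cohomology of~$H$.  This determines the cofiber
with coefficients in every $H$-bimodule of finite type, and the bimodule
$H \wedge_B H$ accounts for the ring spectrum~$B$.  Besides the calculation
for~$H$, the only calculations that we quote are the algebra structures of
$H_*(MU)$, $H_*(BP)$ and the dual Steenrod algebra, with the maps from the
first two to the third.  In particular, we do not need to know $\THH(MU)$
or $\THH(BP)$.

The method also shows that the conclusion passes backwards along ring maps.

\begin{cor} \label{cor:over}
Let $B$ be a connective ring spectrum such that $\pi_0(B)$ is $\Z$ or
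$\Z_{(p)}$ and each $\pi_n(B)$ is finitely generated over $\pi_0(B)$.  If
there is a map of ring spectra from $B$ to $MU$ or to~$BP$, then
$\Gamma \colon \THH(B)^{C_p} \to \THH(B)^{hC_p}$ is a $p$-adic equivalence.
\end{cor}

Examples are $MSU$, $MSp$, the Ravenel spectra $X(n)$ treated in
\cite{AKQ21}, and the sphere spectrum.  Thus the Segal conjecture for
$C_p$ is a consequence of the argument.  As in \cite{LNR11}, these
statements extend from $C_p$ to all $C_{p^n}$ by \cite{BBLNR14}.

\subsection{Organization}
Section~\ref{sec:strategy} derives Theorem~\ref{thm:main} and
Corollary~\ref{cor:over} from three statements.  The first is formal, and
is proved in Section~\ref{sec:coefficients}.  The second is the formula
involving Hochschild cohomology, proved in Section~\ref{sec:cohomology}.
The third is the only one specific to $MU$ and~$BP$, and is proved in
Section~\ref{sec:segal}.

\subsection{History}
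The proof in \cite{LNR11} calculates the continuous homology of
$\THH(B)^{tC_p}$ with a Tate spectral sequence, and identifies it, as a
topological comodule, with a Singer construction \cite{LNR12}.  It concludes
with the $\Ext$-equivalence of \cite{AGM85} and an inverse limit of Adams
spectral sequences.  The identification is reproved in \cite{LNR26}, with
products and with a simpler treatment of the pro-isomorphisms.  We know of
no other proof of Theorem~\ref{thm:main}, and none of these steps occurs
below.

The work closest in method is that of Nikolaus \cite{Ni26}.  He deduces the
Segal conjecture for smash powers $X^{\wedge p}$ from the same calculation
for $\THH(H)$, by descent along $H^{\wedge p} \to \THH(H)$, inspired by a
descent argument of Hahn and Wilson \cite{HW21}.  Our
relation~\eqref{eq:rightunit} is the counterpart of his relation
$y_j = x_j - x_0$, and negative powers of a right unit are already expanded
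in \cite[\S2]{HW21}.  Neither paper treats $\THH(MU)$ or $\THH(BP)$.  In
\cite[\S4]{HW22}, Hahn and Wilson reduce a Segal conjecture for
$\THH(BP\langle n\rangle)$, in high degrees and with finite coefficients,
to the one for $\THH(H)$.  They filter the ring, whereas we filter the
coefficients.

The formal tools of Section~\ref{sec:coefficients} are known, and we
include proofs for completeness.  Equivariant $\THH$ with coefficients is
due to Lindenstrauss and McCarthy \cite{LM12}, its trace property is
developed in \cite{KMN23}, and the description by twisted norms follows
\cite{ABGHLM18}.  The reduction by exactness and Postnikov towers is the
one used by Nikolaus and Scholze for \cite[Thm.~III.1.7]{NS18}.  What we
believe to be new is Theorem~\ref{thm:duality}, together with its
application to $H \wedge_B H$.

\section{Strategy of proof} \label{sec:strategy}

In this section we state the three ingredients and assemble them.

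All constructions are derived, so we work in the stable $\infty$-categories
of spectra, of genuine $C_p$-spectra, and of modules in these.  Homology has
$\F_p$-coefficients, and $P(-)$ and $E(-)$ denote polynomial and exterior
algebras over~$\F_p$.  From now on $B$ and~$B'$ denote connective ring
spectra whose $\pi_0$ is $\Z$, $\Z_{(p)}$ or~$\F_p$.  There is then an
essentially unique ring map $B \to H$, which makes $H$ a $B$-bimodule.  We
say that a bimodule has \emph{finite $p$-type} if it is connective and each
of its homotopy groups is a finite $p$-group.

In Definition~\ref{dfn:defect} we attach to each $B$-bimodule~$M$ a
spectrum $D_B(M)$, its \emph{defect}, with the following properties.

\begin{prop} \label{prop:formal}
\leavevmode
\begin{enumerate}
\item[(a)]
The cofiber of $\Gamma \colon \THH(B)^{C_p} \to \THH(B)^{hC_p}$ is $D_B(B)$.
\item[(b)]
The functor $D_B$ is exact.  If $D_B(H) \simeq *$, then $D_B(M) \simeq *$
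for every $M$ of finite $p$-type.
\item[(c)]
For a ring map $B \to B'$ and a $(B',B)$-bimodule~$M$ there is an
equivalence $D_B(M) \simeq D_{B'}(M \wedge_B B')$.
\end{enumerate}
\end{prop}

Let $A = H \wedge H$, so that $H$-bimodules are $A$-modules and
$\pi_*(A) = \A_*$ is the dual Steenrod algebra.  The \emph{topological
Hochschild cohomology} of $H$ with coefficients in an $A$-module~$M$ is the
function spectrum
$$
\THC(M) = F_A(H, M) \,.
$$

\begin{thm} \label{thm:duality}
For $A$-modules $M$ of finite $p$-type there is a natural equivalence
$$
\theta \colon \Sigma^{-2} \THC(M) \overset{\simeq}\longto D_H(M) \,.
$$
\end{thm}

\begin{thm} \label{thm:vanishing}
For $B = MU$ or~$BP$, the $A$-module $H \wedge_B H$ has finite $p$-type,
and $\THC(H \wedge_B H) \simeq *$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:formal}(c) for $B \to H$, and the two theorems
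just stated,
\begin{equation} \label{eq:chain}
D_B(H) \simeq D_H(H \wedge_B H) \simeq \Sigma^{-2} \THC(H \wedge_B H)
	\simeq * \,.
\end{equation}
The $B$-bimodule $B/p$ has finite $p$-type, so part~(b) gives
$D_B(B)/p \simeq D_B(B/p) \simeq *$.  By part~(a), $\Gamma$ is an
equivalence mod~$p$, hence after $p$-completion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:over}]
Let $B \to B'$ be the given map, with $B' = MU$ or~$BP$.  The
$B'$-bimodule $H \wedge_B B'$ is the realization of
$[q] \mapsto H \wedge B^{\wedge q} \wedge B'$.  It has finite $p$-type,
since $H_*(B)$ and $H_*(B')$ are finite in each degree.  Hence
$D_B(H) \simeq D_{B'}(H \wedge_B B') \simeq *$, by parts~(c) and~(b) of
Proposition~\ref{prop:formal} and by~\eqref{eq:chain} for~$B'$.  Now
conclude with $B/p$ as above.
\end{proof}

\section{Equivariant coefficients} \label{sec:coefficients}

In this section we define the defect and prove
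Proposition~\ref{prop:formal}.

We use two pieces of equivariant theory.  First, each genuine
$C_p$-spectrum~$X$ has a natural map
$$
\hat\Gamma \colon \Phi^{C_p}(X) \longto X^{tC_p}
$$
from its geometric fixed points to its Tate construction, with the same
cofiber as $\Gamma \colon X^{C_p} \to X^{hC_p}$.  The functor $\Phi^{C_p}$
is symmetric monoidal and preserves colimits.  The Tate construction is the
cofiber of the norm map $X_{hC_p} \to X^{hC_p}$.  It is exact and lax
symmetric monoidal, and it vanishes on wedges whose summands are freely
permuted by~$C_p$.  The transformation $\hat\Gamma$ is symmetric monoidal.
See \cite{GM95} and \cite[\S\S I.3, II.2]{NS18}.

Second, the smash power $X^{\wedge p}$ refines to a genuine $C_p$-spectrum
$NX$, the norm of~$X$.  The functor $N$ is symmetric monoidal and preserves
geometric realizations, and there is a natural symmetric monoidal
equivalence $\Phi^{C_p}(NX) \simeq X$.  See \cite[App.~A,~B]{HHR16}.  Since
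$C_p$ is abelian, the cyclic shift of the smash factors by one place is
equivariant, and defines a symmetric monoidal natural automorphism
$g \colon NX \to NX$.

If $Y$ is a bimodule on which $NB$ acts from the left, we write ${}^g Y$
for the same object with this left action restricted along the ring
automorphism $g \colon NB \to NB$.

\begin{dfn} \label{dfn:defect}
For a $B$-bimodule $M$, let
$$
U_B(M) = \THH(NB; {}^g NM)
	= \bigl| [q] \mapsto {}^g NM \wedge (NB)^{\wedge q} \bigr|
$$
be the Hochschild construction formed in genuine $C_p$-spectra.  Put
$G_B(M) = \Phi^{C_p}(U_B(M))$ and $T_B(M) = U_B(M)^{tC_p}$, and define the
defect by the cofiber sequence
$$
G_B(M) \overset{\hat\Gamma}\longto T_B(M) \longto D_B(M) \,.
$$
\end{dfn}

\begin{lemma} \label{lem:subdivision}
There is an equivalence $U_B(B) \simeq \THH(B)$ of genuine $C_p$-spectra.
\end{lemma}

\begin{proof}
Represent $B$ by a cofibrant orthogonal ring spectrum.  In simplicial
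degree~$q$, write $(NB)^{\wedge (q+1)} \cong (B^{\wedge (q+1)})^{\wedge p}$
as $p$ blocks of $q+1$ factors.  The faces $d_i$ with $i<q$ multiply
neighbors within each block.  Because of the twist by~$g$, the face $d_q$
multiplies the last factor of each block with the first factor of the next
block, cyclically.  This is the $p$-fold edgewise subdivision of the cyclic
bar construction on~$B$, and subdivision does not change the realization
with its $C_p$-action \cite[\S1]{BHM93}.  Finally, the cyclic bar
construction and B{\"o}kstedt's model for $\THH(B)$, which is the model used
in \cite{HM97} and \cite{LNR11}, are equivalent as cyclotomic spectra
\cite[Thm.~1.1]{DMPSW19}, and in particular as genuine $C_p$-spectra.
\end{proof}

Write $M_{\le n}$ for the $n$-th Postnikov section of a bimodule~$M$.  We
call a functor $X$ from $B$-bimodules to spectra \emph{continuous} if
$X(M) \to \holim_n X(M_{\le n})$ is an equivalence for all connective~$M$.

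\begin{lemma} \label{lem:exact}
The functors $G_B$, $T_B$ and $D_B$ are exact and continuous, and $G_B$
preserves all colimits.
\end{lemma}

\begin{proof}
It suffices to treat $G_B$ and $T_B$.  The first is the realization of a
simplicial spectrum whose $q$-th term is $M \wedge B^{\wedge q}$, naturally
in~$M$.  It therefore preserves colimits and connectivity, and so it is
exact and continuous.

Let $M' \to M \to M''$ be a cofiber sequence of bimodules.  The $p$-th
smash power of the two-step filtration $M' \to M$ is a filtration
$$
NM' = Y_0 \longto Y_1 \longto \dots \longto Y_p = NM
$$
by $NB$-bimodules.  The quotient $Y_j/Y_{j-1}$ is a wedge of
$B^{\wedge p}$-bimodules indexed by the $j$-element subsets
$J \subset C_p$, where the summand for~$J$ has the factor $M''$ at the
places in~$J$ and the factor $M'$ elsewhere.  In particular,
$Y_p/Y_{p-1} \simeq NM''$.  For $0<j<p$ the group $C_p$ permutes these
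subsets freely.  Then $\THH(NB; {}^g(Y_j/Y_{j-1}))$ is again a wedge of
freely permuted summands, and its Tate construction vanishes.  Hence
$T_B(M') \to T_B(M) \to T_B(M'')$ is a cofiber sequence.

Now let $M$ be connective, and let $K_n$ be the fiber of
$U_B(M) \to U_B(M_{\le n})$.  Its underlying spectrum is $n$-connected,
because this holds in each simplicial degree.  Homotopy orbits preserve
connectivity, and homotopy fixed points preserve limits, so both
$\holim_n (K_n)_{hC_p}$ and $\holim_n (K_n)^{hC_p}$ are trivial.  Thus
$\holim_n (K_n)^{tC_p} \simeq *$, and $T_B$ is continuous.
\end{proof}

\begin{lemma} \label{lem:devissage}
Let $X \to X'$ be a natural transformation of exact and continuous functors
from $B$-bimodules to spectra.  If it is an equivalence at~$H$, then it is
an equivalence at every $M$ of finite $p$-type.
\end{lemma}

\begin{proof}
The bimodules with homotopy concentrated in degree~$0$ form the ordinary
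category of modules over $\pi_0(B \wedge B^{\op}) \cong \pi_0(B)$.  In that
category a finite $p$-group has a finite filtration with quotients~$\F_p$.
So each $M_{\le n}$ is built from suspensions of $H$ by finitely many
cofiber sequences.  Exactness gives the claim for $M_{\le n}$, and
continuity gives it for~$M$.
\end{proof}

\begin{lemma} \label{lem:change}
For a ring map $f \colon B \to B'$ and a $(B',B)$-bimodule~$M$, there is an
equivalence of genuine $C_p$-spectra
$$
U_B(M) \simeq U_{B'}(M \wedge_B B') \,.
$$
\end{lemma}

\begin{proof}
This is the Dennis--Waldhausen argument.  View $X = NB'$ as an
$(NB, NB')$-bimodule and $Y = {}^g NM$ as an $(NB', NB)$-bimodule.  Realizing
the bisimplicial cyclic bar construction
$$
([q],[r]) \longmapsto X \wedge (NB')^{\wedge q} \wedge Y \wedge (NB)^{\wedge r}
$$
in the two possible orders gives
$$
\THH(NB; X \wedge_{NB'} Y) \simeq \THH(NB'; Y \wedge_{NB} X) \,.
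$$
Since $Nf$ commutes with~$g$, the $NB$-bimodule $X \wedge_{NB'} Y$ is
${}^g NM$ for $M$ regarded as a $B$-bimodule.  Since $N$ is monoidal and
preserves realizations, $Y \wedge_{NB} X \simeq {}^g N(M \wedge_B B')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formal}]
The map $\hat\Gamma$ is natural in genuine $C_p$-spectra, so (a) and~(c)
follow from Lemmas~\ref{lem:subdivision} and~\ref{lem:change}.  Part~(b)
follows from Lemma~\ref{lem:exact}, and from Lemma~\ref{lem:devissage}
applied to $* \to D_B$.
\end{proof}

\section{Hochschild cohomology} \label{sec:cohomology}

In this section we prove Theorem~\ref{thm:duality}.  We take $B = H$
throughout, and drop the subscript from $U$, $G$, $T$ and~$D$.

The ring $NH$ is commutative, and
$$
U(M) \simeq NM \wedge_{NA} NH \,,
$$
where the map of commutative rings $NA \simeq NH \wedge NH \to NH$ is
$g^{-1} \wedge \id$ followed by the multiplication.  So $U$ is a symmetric
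monoidal functor from $A$-modules to $NH$-modules.  It follows that $G$ is a
symmetric monoidal functor from $A$-modules to $H$-modules, that $T$ is lax
symmetric monoidal, and that $\hat\Gamma \colon G \to T$ is multiplicative.
In the proof of Lemma~\ref{lem:subdivision} the simplicial objects being
identified are now simplicial commutative rings, so the resulting product
on $U(H) \simeq \THH(H)$ is the usual one.

We quote the following calculation.

\begin{thm}[B{\"o}kstedt, Hesselholt--Madsen] \label{thm:fp}
The ring $\pi_* \THH(H)$ is polynomial on a class $\mu$ of degree~$2$, and
the map
$$
\THH(H) \simeq G(H) \overset{\hat\Gamma}\longto T(H) \simeq \THH(H)^{tC_p}
$$
induces the inclusion $P(\mu) \to P(\mu, \mu^{-1})$ on homotopy rings.
\end{thm}

\begin{proof}
See \cite{Bo85} and \cite[Prop.~5.3]{HM97}, or \cite[Cor.~IV.4.13]{NS18}.
\end{proof}

Thus $\pi_* D(H) = P(\mu, \mu^{-1})/P(\mu)$ has the basis
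$\mu^{-1}, \mu^{-2}, \dots$.  We now show that Hochschild cohomology
classes carry the first of these elements to all of the others.

\begin{prop} \label{prop:action}
There are $A$-module maps $\partial_n \colon H \to \Sigma^{2n} H$, for
$n\ge0$, that form an $\F_p$-basis of $\pi_* \THC(H)$ and satisfy
$$
T(\partial_n)(\mu^{-1}) = \mu^{-n-1} \,.
$$
\end{prop}

\begin{proof}
Let $R = H \wedge_A H$.  This commutative $A$-algebra comes with
$A$-algebra maps $\eta_L, \eta_R \colon H \to R$ and
$\nabla \colon R \to H$, where $\nabla \eta_L = \nabla \eta_R = \id$.  As a
ring spectrum it is $\THH(H)$, so $\pi_*(R) = P(x)$ with $|x| = 2$.  We also
write $x \colon \Sigma^2 R \to R$ for the $R$-linear map that multiplies
by~$x$.

Make $R$ an $H$-module through~$\eta_L$.  Restriction along $A \to H$
recovers the $A$-module structure, so $G$ and $T$ may be applied to the
$H$-linear maps below.  The maps $x^i \eta_L$ define an $H$-linear
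equivalence
\begin{equation} \label{eq:splitting}
\bigvee_{i\ge0} \Sigma^{2i} H \overset{\simeq}\longto R \,.
\end{equation}
Let $q_n \colon R \to \Sigma^{2n} H$ be the projection on the $n$-th
summand.  Up to $H$-linear homotopy,
\begin{equation} \label{eq:projection}
q_n x^i \eta_L = \begin{cases}
\id & \text{if $i = n$,} \\
0 & \text{if $i \ne n$,}
\end{cases}
\qquad\text{and}\qquad
q_n x^{n+1} = 0 \,.
\end{equation}
Restriction along $\eta_R$ is the adjunction equivalence
$F_H(R, H) \simeq F_A(H, H)$.  Hence the maps $\partial_n = q_n \eta_R$ form
a basis of $\pi_* \THC(H)$.

Next consider the three classes
$$
\mu_L = G(\eta_L)(\mu) \,, \qquad
\mu_R = G(\eta_R)(\mu) \,, \qquad
\bar x = G(x)(1)
$$
in $\pi_2 G(R)$.  By~\eqref{eq:splitting}, $\mu_L$ and $\bar x$ are a basis
of this group.  The map $G(\nabla)$ sends $\mu_L$ and $\mu_R$ to~$\mu$.  It
sends $\bar x$ to~$0$, since the $R$-linear map
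$\nabla x \colon \Sigma^2 R \to H$ is null.  So $\mu_L - \mu_R$ is a
multiple of~$\bar x$.  It is a nonzero multiple, because
$G(R) \simeq G(H) \wedge_H G(H)$ has the homotopy ring $P(\mu_L, \mu_R)$.
After rescaling our choice of $x$ by a unit of~$\F_p$, we therefore have
\begin{equation} \label{eq:rightunit}
\mu_R = \mu_L - \bar x \,.
\end{equation}

We keep the same names for the images of these classes under the ring map
$\hat\Gamma \colon G(R) \to T(R)$.  In $\pi_* T(R)$ the classes $\mu_L$ and
$\mu_R$ are invertible, being images of the unit $\mu \in \pi_* T(H)$ under
the ring maps $T(\eta_L)$ and $T(\eta_R)$.  So~\eqref{eq:rightunit} gives a
finite geometric series with remainder:
$$
\mu_R^{-1} = \sum_{i=0}^n \bar x^i \mu_L^{-i-1} + \bar x^{n+1} z \,,
\qquad z = \mu_L^{-n-1} \mu_R^{-1} \,.
$$
Since $T$ is exact and lax monoidal, the map
$T(x) \colon \Sigma^2 T(R) \to T(R)$ is $T(R)$-linear.  It takes $1$ to
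$\bar x$ by naturality of~$\hat\Gamma$, so it is multiplication
by~$\bar x$.  The series can thus be rewritten as
$$
T(\eta_R)(\mu^{-1})
	= \sum_{i=0}^n T(x^i \eta_L)(\mu^{-i-1}) + T(x^{n+1})(z) \,.
$$
Apply $T(q_n)$ to both sides.  The left side becomes
$T(\partial_n)(\mu^{-1})$.  By~\eqref{eq:projection}, only the term with
$i=n$ survives on the right side, and it becomes $\mu^{-n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
An exact functor acts on function spectra, so there is a natural pairing
$F_A(H, M) \wedge D(H) \to D(M)$.  Evaluating it on
$\mu^{-1} \colon S^{-2} \to D(H)$ defines a natural map
$$
\theta \colon \Sigma^{-2} \THC(M) \longto D(M) \,.
$$
For $M = H$, Proposition~\ref{prop:action} shows that $\theta$ takes the
basis $(\partial_n)_{n\ge0}$ to the basis $(\mu^{-n-1})_{n\ge0}$, so it is
an equivalence.  The source of $\theta$ preserves all limits in~$M$, hence
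is exact and continuous.  So is the target, by Lemma~\ref{lem:exact}, and
Lemma~\ref{lem:devissage} applies.
\end{proof}

\section{The Segal conjecture} \label{sec:segal}

In this section we prove Theorem~\ref{thm:vanishing}, the last of the three
ingredients.

For $p$ odd, Milnor \cite{Mi58} showed that
$\A_* = P(\bar\xi_k \mid k\ge1) \otimes E(\bar\tau_k \mid k\ge0)$.  For
$p=2$ he showed that $\A_* = P(\bar\zeta_k \mid k\ge1)$, and in this case we
put $\bar\xi_k = \bar\zeta_k^2$ and $\bar\tau_{k-1} = \bar\zeta_k$.  At
every prime, $|\bar\xi_k| = 2p^k-2$ and $|\bar\tau_k| = 2p^k-1$.  Let
$L_k \subset \A_*$ be the subalgebra generated by $\bar\xi_k$ and
$\bar\tau_{k-1}$, and let $V_k = L_k/(\bar\xi_k) = E(\bar\tau_{k-1})$.  Then
$\A_* = \bigotimes_{k\ge1} L_k$ is free over $P(\bar\xi_k \mid k\ge1)$, with
quotient
$$
V = \A_*/(\bar\xi_k \mid k\ge1) = \bigotimes_{k\ge1} V_k \,.
$$

\begin{lemma} \label{lem:ext}
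$\Ext_{\A_*}^{*,*}(\F_p, V) = 0$, where $\Ext$ is formed in graded modules
over the algebra~$\A_*$.
\end{lemma}

\begin{proof}
Write $(-)^\vee$ for the graded $\F_p$-linear dual.  As $V$ is finite in
each degree, the group in question is dual to $\Tor^{\A_*}(\F_p, V^\vee)$.
Let $\epsilon_k \in V_k^\vee$ be the augmentation.  The module $V^\vee$ is
the union of the $V_1^\vee \otimes \dots \otimes V_n^\vee$, each included in
the next by tensoring with~$\epsilon_{n+1}$.  Since $\Tor$ commutes with
filtered colimits of algebras and modules, the K{\"u}nneth formula gives
$$
\Tor^{\A_*}(\F_p, V^\vee)
	\cong \colim_n \, \bigotimes_{k=1}^n \Tor^{L_k}(\F_p, V_k^\vee) \,,
$$
where the maps in the system tensor with the classes
$$
[\epsilon_k] \in \Tor_0^{L_k}(\F_p, V_k^\vee) = \F_p \otimes_{L_k} V_k^\vee \,.
$$
Up to sign, $\epsilon_k$ is $\bar\tau_{k-1}$ times the functional dual to
$\bar\tau_{k-1}$.  Hence $[\epsilon_k] = 0$ for every~$k$, all maps in the
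system are zero, and the colimit vanishes.
\end{proof}

\begin{lemma} \label{lem:thc}
Let $M$ be an $A$-module of finite $p$-type such that the $\A_*$-module
$\pi_*(M)$ is a direct sum of suspensions of~$V$.  Then $\THC(M) \simeq *$.
\end{lemma}

\begin{proof}
The sum is finite in each degree, so it is also a product.  By
Lemma~\ref{lem:ext}, the universal coefficient spectral sequence
$$
E_2^{*,*} = \Ext_{\A_*}^{*,*}(\F_p, \pi_*(M))
	\Longrightarrow \pi_* F_A(H, M)
$$
of \cite[Thm.~IV.4.1]{EKMM97} has $E_2 = 0$.  It converges conditionally and
has no differentials, so it converges strongly \cite[Thm.~7.1]{Bo99}, and
its abutment is zero.
\end{proof}

To prove Theorem~\ref{thm:vanishing} it remains to check that
$M = H \wedge_B H$ satisfies the hypotheses of Lemma~\ref{lem:thc}.  Put
$\Lambda = H \wedge B^{\op}$, so that $(H,B)$-bimodules are left
$\Lambda$-modules.  The map $B \to H$ induces a ring map $\Lambda \to A$,
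and
\begin{equation} \label{eq:basechange}
H \wedge_B H \simeq A \wedge_\Lambda H
\end{equation}
as $A$-modules.

\subsection{The case $B = MU$}
Here $\Lambda$ is commutative, with
$\pi_*(\Lambda) = H_*(MU) = P(m_\ell \mid \ell\ge1)$ and
$|m_\ell| = 2\ell$.  The generators can be chosen so that the map to $\A_*$
sends $m_{p^k-1}$ to~$\bar\xi_k$ and all other $m_\ell$ to zero
\cite[\S3.1]{Ra86}.

Let $\Lambda/m_\ell$ be the cofiber of multiplication by~$m_\ell$.  The
$m_\ell$ form a regular sequence, so the $\Lambda$-module
$$
\hocolim_n \; \Lambda/m_1 \wedge_\Lambda \dots \wedge_\Lambda \Lambda/m_n
$$
has homotopy $\F_p$, concentrated in degree~$0$.  It is therefore equivalent
to~$H$.  Extension of scalars to $A$ turns $\Lambda/m_\ell$ into
$A/\bar\xi_k$ if $\ell = p^k-1$, and into $A \vee \Sigma^{2\ell+1} A$
otherwise.  The $\bar\xi_k$ form a regular sequence in~$\A_*$, so the smash
product over $A$ of the factors of the first kind has homotopy~$V$.
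By~\eqref{eq:basechange},
$$
\pi_*(H \wedge_{MU} H) \cong \bigoplus_J \Sigma^{d(J)} V \,,
\qquad d(J) = \sum_{\ell \in J} (2\ell+1) \,,
$$
as $\A_*$-modules, where $J$ runs through the finite sets of positive
integers not of the form $p^k-1$.  This is finite in each degree, so
Lemma~\ref{lem:thc} applies.

\subsection{The case $B = BP$}
The map $BP \to H$ sends $H_*(BP)$ isomorphically onto
$P(\bar\xi_k \mid k\ge1) \subset \A_*$, see \cite[Thm.~4.1.12]{Ra86}.  So
$\A_*$ is free over $\pi_*(\Lambda)$, and the K{\"u}nneth theorem
\cite[Thm.~IV.4.1]{EKMM97} applied to~\eqref{eq:basechange} gives
$$
\pi_*(H \wedge_{BP} H) \cong \A_* \otimes_{\pi_*(\Lambda)} \F_p = V
$$
as $\A_*$-modules.  Again Lemma~\ref{lem:thc} applies.  This completes the
proof of Theorem~\ref{thm:vanishing}, and with it the proof of
Theorem~\ref{thm:main}. \qed

\begin{remark}
The colimit in Lemma~\ref{lem:ext} vanishes because infinitely many of the
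$\bar\tau_k$ act nontrivially on~$V$.  This agrees with the suggestion, made
in the introduction of \cite{LNR11}, that the Segal conjecture holds for
$\THH(MU)$ and $\THH(BP)$ because $MU$ and $BP$ are not truncated at a
finite chromatic height.
\end{remark}

\end{document}
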